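\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ax}{\mathcal{A}}
\newcommand{\fx}{\mathcal{F}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\fz}{\mathbb{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}
\title[An elementary isomorphism proof]{An elementary proof of the isomorphism theorem for mixed $q$-Gaussian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nelson and Zeng proved that $N$ mixed $q$-Gaussian variables generate the same $C^*$-algebra and von Neumann algebra as $N$ free semicircular variables when $\max_{i,j}|q_{ij}|$ is small. We give a short proof that does not use the free monotone transport theorem. We interpolate linearly between the free cumulants of the two families, and follow the resulting path of laws by solving an ordinary differential equation in the semicircular $C^*$-algebra. The proof works whenever $\max_i\sum_j|q_{ij}|\le 10^{-5}$.
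\end{abstract}
\maketitle

\section{Introduction}

Whether a deformation of the generators changes an operator algebra is usually hard to decide. A well-studied test case starts from a free semicircular system $S_1,\ldots,S_N$, which by a theorem of Voiculescu generates the free group factor $L(\fz_N)$; see \cite{VDN}. Its best known deformation is the $q$-Gaussian family of Bo\.zejko and Speicher \cite{BS91}. Guionnet and Shlyakhtenko \cite{GS14} proved that for small $|q|$ this deformation changes neither the $C^*$-algebra nor the von Neumann algebra. They combined their free monotone transport theorem with estimates of Dabrowski \cite{Dab}.

Speicher \cite{Sp93} allowed the parameter to depend on a pair of indices, through the relations
\[
l_i^*l_j-q_{ij}l_jl_i^*=\delta_{i,j},\qquad q_{ij}=q_{ji}\in(-1,1).
\]
In the Fock representation, the operators $X_i=l_i+l_i^*$ are called the mixed $q$-Gaussian variables. Nelson and Zeng \cite{NZ16} extended the isomorphism theorem to these variables, and later to infinite families \cite{NZ18}. Their proof inverts the Gram matrices of the Fock space, expands the conjugate variables as power series, shows that these form the cyclic gradient of a potential, and then invokes \cite{GS14}. Miyagawa and Speicher \cite{MS23} found explicit conjugate variables for all values of the parameters, and Yang \cite{Ya23} treated general twists. To our knowledge, every proof of the isomorphism so far ends with an appeal to a free transport theorem.

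Here we prove the theorem of Nelson and Zeng directly, with an explicit constant. We write $\Ga_Q$ for the von Neumann algebra generated by $X_1,\ldots,X_N$, and $\Ga_0(\rz^N)$ for the one generated by $S_1,\ldots,S_N$.

\begin{theorem}\label{main}
Let $N\ge2$, and let $Q=(q_{ij})$ be a real symmetric $N\times N$ matrix such that
\[
\lambda:=\max_i\sum_j|q_{ij}|\le10^{-5}.
\]
Then $C^*(X_1,\ldots,X_N)\cong C^*(S_1,\ldots,S_N)$ and $\Ga_Q\cong\Ga_0(\rz^N)\cong L(\fz_N)$. In particular, this holds whenever $\max_{i,j}|q_{ij}|<q_0(N):=10^{-5}/N$.
\end{theorem}

We join the two laws by a straight line in free cumulants. Along this line a velocity field is obtained from a single Neumann series. The flow of the field carries $S$ to a tuple with the law of $X$, and the backward flow shows that this tuple generates $C^*(S)$. No Gram matrix, potential or transport theorem is needed. Apart from the Picard iteration, we use only the existence of the Fock representation and Voiculescu's isomorphism $\Ga_0(\rz^N)\cong L(\fz_N)$.

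Several of the ideas are borrowed. Integrating a vector field along a path of measures is Moser's method \cite{Mo65}. It was applied to free Gibbs laws by Dabrowski, Guionnet and Shlyakhtenko \cite{DGS} and by Jekel, Li and Shlyakhtenko \cite{JLS}, who obtain the field by inverting a diffusion generator. For law-preserving flows, see \cite{Voi02,Sh26}. The description of free cumulants by connected pairings can be found in Lehner \cite{Le02}. The series $\xi_u$ below are conjugate variables of higher order in the sense of Voiculescu \cite{Voi98}, and their recursion is a form of the Fock space model for the $R$-transform; see \cite{NS06}. The uniqueness argument in Section \ref{sec:proof} is Ovsyannikov's \cite{Ov65}. Our contribution is to read the velocity field directly off the cumulants.

\section{The Mixed $q$-Gaussian Algebra and Its Cumulants}

The letters $a,b,u,w$ denote words in the alphabet $\{1,\ldots,N\}$, possibly equal to the empty word $\emptyset$. We write $|w|$ for the length of $w$, and $w|_B$ for the subword occupying a set $B$ of positions. Let $e_w$ be the standard basis of $\bigoplus_{n\ge0}(\cz^N)^{\otimes n}$, with $e_\emptyset=\Om$. By \cite{BS94}, when $\max_{i,j}|q_{ij}|<1$ this space has an inner product in which $\Om$ is a unit vector orthogonal to all other $e_w$, and the operators $l_ie_w=e_{iw}$ are bounded, with adjoints
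\[
l_i^*e_w=\sum_{w=aib}q_{ia_1}\cdots q_{ia_{|a|}}\,e_{ab}.
\]
The completion is the Fock space $\fx_Q$. Put $X_i=l_i+l_i^*$ and $X_w=X_{w_1}\cdots X_{w_n}$, where $n=|w|$. Since $X_w\Om-e_w$ is a combination of shorter tensors, $\Om$ is cyclic for the polynomials in $X$. For $Q=0$ the $l_i$ are isometries with orthogonal ranges, and the $X_i$ are the semicircular variables $S_i$, with $\|S_i\|\le2$. We take generated $C^*$-algebras to be unital; the final remark shows that this makes no difference.

Draw a pairing $\pi$ of $\{1,\ldots,n\}$ as a set of chords of a circle, and let $\cro(\pi)$ be its number of crossings. If the two ends of every chord carry the same letter of $w$, let $q(\pi,w)$ be the product over all crossings of $q_{ij}$, where $i$ and $j$ are the letters of the two crossing chords. Otherwise let $q(\pi,w)=0$. We have the Wick formula
\begin{equation}\label{wick}
\langle X_w\Om,\Om\rangle=\sum_\pi q(\pi,w).
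\end{equation}
To see this, expand $X_w\Om$ and pair each annihilation with the creation that it undoes. An annihilator passes over the letters that were created later and are still present, and this records each crossing once.

Call $\pi$ \emph{connected} if its crossing graph is connected; the vertices of this graph are the chords and its edges are the crossings. For $w\ne\emptyset$ set
\[
\kappa(w)=\sum_{\pi\text{ connected}}q(\pi,w).
\]
The endpoints of one component of a pairing cut the circle into arcs. Any other chord has both ends in one of these arcs, and hence any other component lies in a single arc. So a pairing is the same thing as a noncrossing partition together with a connected pairing of each block. Writing $\NC(n)$ for the set of noncrossing partitions, we can restate \eqref{wick} as
\begin{equation}\label{mc}
\langle X_w\Om,\Om\rangle=\sum_{\sigma\in\NC(|w|)}\prod_{B\in\sigma}\kappa(w|_B).
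\end{equation}
In other words, the $\kappa(w)$ are the free cumulants of $X$. Write $\kappa=\kappa_0+c$, where $\kappa_0(ij)=\delta_{i,j}$ and $\kappa_0$ vanishes on words of other lengths. Then $\kappa_0$ gives the cumulants of $S$. The function $c$ is real, vanishes on words of length at most $3$, and is invariant under rotation and reversal of words.

From now on we assume $\lambda\le10^{-5}$. This hypothesis enters only through the following estimate.

\begin{lemma}\label{small}
For every letter $i$ we have $\sum_u|c(iu)|\,6^{|u|}\le\frac12$.
\end{lemma}

\begin{proof}
Fix a connected pairing $\pi$ with $m\ge2$ chords, and choose a spanning tree of its crossing graph, rooted at the chord through the first point. Bound $|q_{jk}|$ by $\lambda$ on the edges outside the tree. Then sum over the letters of the other $m-1$ chords, removing one leaf at a time; each of these sums costs a factor of at most $\lambda$. Since $\cro(\pi)\ge m-1$, we obtain
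\[
\sum_{|u|=2m-1}|q(\pi,iu)|\le\lambda^{\cro(\pi)}\le(2\lambda)^{m-1}2^{-\cro(\pi)}.
\]
A pairing of $2m$ points is determined by its set of left endpoints together with, for each right endpoint, the number of chords opened after its partner and not yet closed. These $m$ numbers add up to $\cro(\pi)$. Therefore $\sum_\pi2^{-\cro(\pi)}\le4^m(\sum_{k\ge0}2^{-k})^m=8^m$, and
\[
\sum_u|c(iu)|\,6^{|u|}\le\sum_{m\ge2}6^{2m-1}8^m(2\lambda)^{m-1}=48\sum_{k\ge1}(576\lambda)^k<\frac12.\qedhere
\]
\end{proof}

Let $x_1,\ldots,x_N$ be noncommuting self-adjoint indeterminates, with monomials $x_w$. As in \cite{GS14}, for a power series $F=\sum_wF_wx_w$ we put
\[
\|F\|_R=\sum_w|F_w|R^{|w|}.
\]
Let $\ax$ be the Banach $*$-algebra of series with $\|F\|_5<\infty$. Polynomials are dense in $\ax$.

For $t\in[0,1]$ let $\kappa_t=\kappa_0+tc$, and define a linear functional on polynomials by $\tau_t(1)=1$ and
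\begin{equation}\label{taut}
\tau_t(x_w)=\sum_{\sigma\in\NC(|w|)}\prod_{B\in\sigma}\kappa_t(w|_B).
\end{equation}
By \eqref{mc}, $\tau_0$ is the law of $S$ and $\tau_1$ is the law of $X$. Since $|\kappa_t|\le1$ and $|\NC(n)|\le4^n$, the functional $\tau_t$ extends to $\ax$ with $|\tau_t(F)|\le\|F\|_4$. Rotating and reflecting the partitions in \eqref{taut} gives $\tau_t(FG)=\tau_t(GF)$ and $\tau_t(F^*)=\overline{\tau_t(F)}$. We will not need to know that $\tau_t$ is positive.

\section{The Series $\xi_u$ and the Velocity Field}

Fix $t\in[0,1]$. For a word $u=u_1\cdots u_k$ define a functional $\eps_u$ by
\[
\eps_u(x_w)=\sum_{w=a_0u_1a_1\cdots u_ka_k}\tau_t(x_{a_0})\tau_t(x_{a_1})\cdots\tau_t(x_{a_k}),
\]
where the sum runs over the words $a_0,\ldots,a_k$. In particular, $\eps_\emptyset=\tau_t$. For $|w|=n$ we have $|\eps_u(x_w)|\le\binom nk4^{n-k}\le5^n$, so $\eps_u$ lies in the unit ball of the dual space $\ax'$.

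Let $B_1$ denote the block of a noncrossing partition that contains the first point. Once $B_1$ is chosen, the remaining blocks form arbitrary noncrossing partitions of the gaps it leaves. Hence, for any function $h$ on words,
\begin{equation}\label{block}
\sum_{\sigma\in\NC(|w|+1)}h\big((iw)|_{B_1}\big)\prod_{B\in\sigma,\,B\ne B_1}\kappa_t\big((iw)|_B\big)=\sum_uh(iu)\,\eps_u(x_w).
\end{equation}

\begin{lemma}\label{xi}
There are series $\xi_u=\xi_u(t)\in\ax$ such that $\|\xi_u\|_5\le6^{|u|}$ and
\[
\eps_u(F)=\tau_t(\xi_uF),\qquad F\in\ax.
\]
They are continuous in $t$ for the norm $\sup_u6^{-|u|}\|\xi_u\|_5$.
\end{lemma}

\begin{proof}
For a family $(f_w)$ indexed by words, let $f_{i\backslash w}$ mean $f_{w'}$ if $w=iw'$, and $0$ if $w$ does not begin with $i$. We compute $\eps_w(x_ix_b)$ from the definition. The terms in which $a_0$ is empty contribute $\eps_{i\backslash w}(x_b)$. In the other terms $a_0=ia$, and \eqref{block} with $h=\kappa_t$ gives $\tau_t(x_ix_a)=\sum_u\kappa_t(iu)\eps_u(x_a)$. So these terms contribute $\sum_u\kappa_t(iu)\eps_{uw}(x_b)$. Separating $\kappa_0$ from $tc$, we find that for all $F\in\ax$,
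\begin{equation}\label{rec}
\eps_{iw}(F)=\eps_w(x_iF)-\eps_{i\backslash w}(F)-t\sum_uc(iu)\,\eps_{uw}(F).
\end{equation}

We now solve the same recursion in $\ax$. Let $E$ be either $\ax$ or $\ax'$, where on $\ax'$ we define right multiplication by $(\varphi x_i)(F)=\varphi(x_iF)$. In both cases right multiplication by $x_i$ has norm at most $5$. On the Banach space of families $f=(f_w)$ in $E$ with $\|f\|=\sup_w6^{-|w|}\|f_w\|<\infty$, define an operator $L_t$ by
\[
(L_tf)_\emptyset=0,\qquad(L_tf)_{iw}=f_wx_i-f_{i\backslash w}-t\sum_uc(iu)f_{uw}.
\]
By Lemma \ref{small},
\[
\|L_t\|\le\frac56+\frac1{36}+\frac1{12}<1.
\]
For $z\in E$, let $\hat z$ be the family equal to $z$ at $\emptyset$ and to $0$ elsewhere. The equation $f=\hat z+L_tf$ has the unique solution $f=(1-L_t)^{-1}\hat z$. This solution is continuous in $t$, because $L_t$ is affine in $t$. Moreover $\|f\|=\max(\|z\|,\|L_tf\|)$, which forces $\|f\|=\|z\|$.

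Let $(\xi_w)$ be the solution for $E=\ax$ and $z=1$. The map $G\mapsto\tau_t(G\,\cdot\,)$ from $\ax$ to $\ax'$ is bounded and commutes with right multiplication by $x_i$. So the functionals $\tau_t(\xi_w\,\cdot\,)$ solve the equation for $E=\ax'$ and $z=\tau_t$. By \eqref{rec}, so do the $\eps_w$, and the two families coincide by uniqueness.
\end{proof}

For $g\in\ax^N$, let $D_g$ be the derivation from polynomials to $\ax$ that sends $x_i$ to $g_i$. Explicitly, $D_gx_w=\sum_{w=aib}x_ag_ix_b$, summed over all positions in $w$.

\begin{prop}\label{field}
There is a continuous map $v\colon[0,1]\to\ax^N$ with $v_i(t)^*=v_i(t)$ and $\|v_i(t)\|_5\le\frac18$ such that, for every polynomial $P$,
\begin{equation}\label{cont}
\frac d{dt}\tau_t(P)=\tau_t(D_{v(t)}P).
\end{equation}
\end{prop}

\begin{proof}
Put
\[
g_i(t)=\sum_u\frac{c(iu)}{|u|+1}\,\xi_u(t).
\]
Only words with $|u|\ge3$ contribute. By Lemmas \ref{small} and \ref{xi}, $g_i$ is continuous in $t$ and $\|g_i\|_5\le\frac14\cdot\frac12$.

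Differentiating \eqref{taut} replaces $\kappa_t$ by $c$ in one block. We share each such term equally among the points of that block. With $B_p$ the block containing $p$, this gives
\[
\frac d{dt}\tau_t(x_w)=\sum_{p=1}^{|w|}\ \sum_{\sigma\in\NC(|w|)}\frac{c(w|_{B_p})}{|B_p|}\prod_{B\in\sigma,\,B\ne B_p}\kappa_t(w|_B).
\]
For fixed $p$, write $w=aib$ with $i$ in position $p$, and rotate $w$ to $iba$. By \eqref{block}, Lemma \ref{xi} and the trace property, the inner sum equals
\[
\sum_u\frac{c(iu)}{|u|+1}\,\eps_u(x_bx_a)=\tau_t(g_ix_bx_a)=\tau_t(x_ag_ix_b).
\]
Thus \eqref{cont} holds with $g$ in place of $v$. Applying it to $P^*$ and taking complex conjugates shows that it also holds with $(g_i^*)_i$. We take $v_i=\frac12(g_i+g_i^*)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\mathcal B$ be a unital $C^*$-algebra, and give self-adjoint $N$-tuples in $\mathcal B$ the norm $\|y\|=\max_i\|y_i\|$. On the ball $\|y\|\le4$, evaluation $F\mapsto F(y)$ is a $*$-homomorphism from $\ax$ to $\mathcal B$ with $\|F(y)\|\le\|F\|_4$. Since $n4^{n-1}\le5^n$, it also satisfies
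\[
\|F(y)-F(y')\|\le\|F\|_5\,\|y-y'\|.
\]
So on this ball the field $v(t,y):=(v_i(t)(y))_i$ is self-adjoint, continuous in $t$, bounded by $\frac18$, and $\frac18$-Lipschitz in $y$. If $t_0\in[0,1]$ and $\|y\|\le3$, the Picard map $Y\mapsto y+\int_{t_0}^{\,\cdot}v(s,Y(s))\,ds$ is therefore a strict contraction of the space of continuous paths in the ball. Hence
\begin{equation}\label{ode}
Y'(t)=v(t,Y(t)),\qquad Y(t_0)=y,
\end{equation}
has a unique solution on $[0,1]$ with values in the ball, and $\|Y(t)-y\|\le\frac18$.

\begin{prop}\label{key}
Let $Y(t)$ be the solution of \eqref{ode} in $C^*(S_1,\ldots,S_N)$ with $Y(0)=S$. Then:
\begin{enumerate}
\item[(i)] $\langle P(Y(t))\Om,\Om\rangle=\tau_t(P)$ for all polynomials $P$ and all $t\in[0,1]$;
\item[(ii)] $Y_1(1),\ldots,Y_N(1)$ generate $C^*(S_1,\ldots,S_N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $F\in\ax$ let $d_t(F)=\langle F(Y(t))\Om,\Om\rangle-\tau_t(F)$. Then $d_0=0$ and $|d_t(F)|\le2\|F\|_4$. For a polynomial $P$, the Leibniz rule gives $\frac d{dt}P(Y(t))=(D_{v(t)}P)(Y(t))$. Together with \eqref{cont}, this yields
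\begin{equation}\label{int}
d_t(P)=\int_0^td_s(D_{v(s)}P)\,ds.
\end{equation}
Fix an integer $k\ge1$. Since $nR^{n-1}\le k(R+1/k)^n$, we have
\begin{equation}\label{loss}
\|D_{v(s)}P\|_R\le\frac k8\,\|P\|_{R+1/k},\qquad4\le R\le5-\frac1k.
\end{equation}
We claim that for $j=0,\ldots,k$,
\[
|d_t(F)|\le2\,\frac{(kt/8)^j}{j!}\,\|F\|_{4+j/k},\qquad F\in\ax,\ t\in[0,1].
\]
The case $j=0$ was noted above. If the claim holds for some $j<k$, then \eqref{int} and \eqref{loss} give it for $j+1$ when $F$ is a polynomial, and hence for all $F\in\ax$ by density. Taking $j=k$ and using $k^k/k!\le e^k$, we get $|d_t(F)|\le2(e/8)^k\|F\|_5$. As $k$ is arbitrary, $d_t=0$.

(ii) Let $\mathcal B\subset C^*(S_1,\ldots,S_N)$ be the $C^*$-algebra generated by $Y(1)$. Since $\|Y(1)\|\le2+\frac18$, we can solve \eqref{ode} in $\mathcal B$ with $t_0=1$ and $y=Y(1)$. By uniqueness in the larger algebra, this solution is $Y(t)$. Hence $S_i=Y_i(0)\in\mathcal B$ for all $i$.
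\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y=Y(1)$. By Proposition \ref{key}(i), $Y$ and $X$ have the same law, so $U\colon P(X)\Om\mapsto P(Y)\Om$ is well defined and isometric. Its domain is dense in $\fx_Q$, and its range is dense in $\fx_0$ by Proposition \ref{key}(ii). Thus $U$ extends to a unitary with $UX_iU^*=Y_i$, and
\[
U\,C^*(X_1,\ldots,X_N)\,U^*=C^*(Y_1,\ldots,Y_N)=C^*(S_1,\ldots,S_N).
\]
Taking weak closures gives $U\Ga_QU^*=\Ga_0(\rz^N)$, which is isomorphic to $L(\fz_N)$ by \cite{VDN}.
\end{proof}

\begin{remark}
The theorem is unchanged if the unit is not included among the generators. On $\fx_0$, the column $(l_i)_i$ is $\sqrt N$ times an isometry and the column $(l_i^*)_i$ is a contraction. Since $\|Y_i-S_i\|\le\frac18$, both columns $(S_i)_i$ and $(Y_i)_i$ are bounded below by $\frac78\sqrt N-1>0$. So $\sum_iS_i^2$ and $\sum_iX_i^2=U^*(\sum_iY_i^2)U$ are invertible, and the algebras contain the unit automatically.
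\end{remark}

\end{document}
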